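\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rbb}{\mathbb{R}}
\newcommand{\hbb}{\mathbb{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Kcos}{\mathcal{K}_{\cos}}
\newcommand{\rhat}{\widehat{r}}
\newcommand{\F}[1]{\mathcal{F}[#1]}
\newcommand{\E}[1]{\mathbb{E}\big[#1\big]}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Dom}{Dom}

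\title{A Short Proof of Anomalous Diffusion\\ for the Generalized Langevin Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Generalized Langevin Equation (GLE) models the velocity of a small particle in a fluid with memory. McKinley and Nguyen proved that the particle's Mean-Squared Displacement (MSD) grows like $t$ if the memory kernel is integrable, and like $t^\alpha$ if the kernel decays like $t^{-\alpha}$ with $0<\alpha<1$. Their proof bounds the spectral density at low and high frequencies, in cases that depend on the mass and the viscous drag. Here, we give a short, self-contained proof that needs no pointwise bound on the spectral density. One residue computation shows that a rescaled and weighted form of it has integral at most one, and Scheff\'e's argument then gives the limit. All parameter values are treated together, and the extra hypotheses previously imposed when the mass and the viscous drag both vanish are removed.
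\end{abstract}

\section{Introduction}

A particle suspended in a viscoelastic fluid feels a drag that depends on its entire past. The standard model for its velocity $V$, which goes back to Mori \cite{mori} and Kubo \cite{kubo}, is the Generalized Langevin Equation (GLE)
\begin{equation}\label{eq:gle}
m\dot V(t)=-\lambda V(t)-\beta\int_{-\infty}^t K(t-s)V(s)\d s+\sqrt{\beta}\,F(t)+\sqrt{2\lambda}\,\dot W(t).
\end{equation}
The parameters are the mass $m\ge0$, the viscous drag $\lambda\ge0$ and the elastic drag $\beta>0$. The forcing consists of a white noise $\dot W$ and, uncorrelated with it, a centered stationary Gaussian noise $F$ whose covariance is the memory kernel $K$. We are interested in the position $X(t)=\int_0^tV(s)\d s$ and in the growth of its Mean-Squared Displacement (MSD), $\E{X^2(t)}$.

Morgado et al.\ (2002) \cite{morgado} and Kneller (2011) \cite{kneller} argued with Laplace transforms that a kernel decaying like $t^{-\alpha}$, $0<\alpha<1$, should produce an MSD growing like $t^\alpha$. Kupferman (2004) \cite{kupferman} and Kou (2008) \cite{kou} confirmed this for exact power laws. The general theorem is due to McKinley and Nguyen \cite[Theorem 1.3]{mn}, whose proof has three stages:
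\begin{itemize}
\item[(i)] computing the spectral density $\rhat$ of $V$;
\item[(ii)] finding its behavior at the origin, by splitting oscillatory integrals in the manner of Soni and Soni \cite{soni};
\item[(iii)] bounding $\rhat$ at all frequencies, so that dominated convergence applies to the MSD.
\end{itemize}
Stage (iii) depends on which of $m$ and $\lambda$ vanish. It is hardest when both do, since $\rhat$ may then be unbounded. For that case \cite{mn} assumes that $K$ is convex and $C^2$, that $K''$ is monotone near zero, and that $K$ has one of two prescribed behaviors there. Each behavior then needs its own high-frequency analysis \cite[Lemma 3.3, Proposition 3.4, Lemma 4.9, Theorem 6.3]{mn}.

Didier and Nguyen (2020) \cite{dn20} followed the same scheme to treat kernels decaying like $1/t$, and obtained explicit constants and rates. In 2022 they used contour integration to prove equipartition of energy for kernels built from completely monotone functions \cite{dn22}. For integrable kernels and positive mass, Hanke (2025) \cite{hanke} studied stationary solutions by means of the Volterra resolvent.

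In this note we eliminate stage (iii) and reduce stage (ii) to one absolutely convergent integral.

\subsection{The admissible memory kernels}

Our only hypothesis on $K$ is Assumption 1.1 of \cite{mn}.

\begin{assumption}\label{a:K}
The kernel $K$, which may be infinite at $0$, satisfies {\rm(I)} and one of {\rm(II)}, {\rm(III)}.
\begin{itemize}
\item[\rm(I)] $K$ is even, positive and locally integrable; it is eventually nonincreasing and tends to $0$ at infinity; and the improper integral $\Kcos(\omega)=\int_0^\infty K(t)\cos(\omega t)\d t$ is positive for every $\omega\neq0$.
\item[\rm(II)] $K$ is integrable.
\item[\rm(III)] $t^\alpha K(t)\to c$ as $t\to\infty$, for some $\alpha\in(0,1)$ and $c\in(0,\infty)$.
\end{itemize}
\end{assumption}

We fix the following constants:
\begin{equation}\label{eq:constants}
\begin{aligned}
\text{under (II):}&\qquad \eta=1, &\quad \kappa&=\textstyle\int_0^\infty K(t)\d t, &\quad \gamma&=\lambda+\beta\kappa;\\
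\text{under (III):}&\qquad \eta=\alpha, & \kappa&=c\,\Gamma(1-\alpha), & \gamma&=\beta\kappa.
\end{aligned}
\end{equation}

\subsection{Summary of Results}

\begin{theorem}[Growth of the MSD]\label{thm:main}
Let $m\ge0$, $\lambda\ge0$, $\beta>0$, and let $K$ satisfy Assumption~\ref{a:K}. Then \eqref{eq:gle} has a weak solution in the sense of Definition~\ref{def:weak}. For every weak solution, $X(t)$ is defined for all $t\ge0$, and
\[
\lim_{t\to\infty}\frac{\E{X^2(t)}}{t^\eta}=\frac{2}{\gamma\,\Gamma(1+\eta)}\in(0,\infty).
\]
\end{theorem}

This contains \cite[Theorem 1.3]{mn} and shows that its additional hypotheses for $m=\lambda=0$ can be dropped. In particular, the GLE with $m=\lambda=0$ is well-defined for non-convex kernels such as $(1+t^2)^{-\alpha/2}$, a point left open in \cite[Section 2.6.3]{mn}.

Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:abelian} we extend the Laplace transform $\Kc$ of $K$ to the imaginary axis and find its scaling limit. In Section~\ref{sec:weak} we introduce $Z(z)=mz+\lambda+\beta\Kc(z)$, identify the spectral density as $\rhat(\omega)=\pi^{-1}\Re(1/Z(i\omega))$, and prove the key inequality: the positive functions
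\[
\rho_t(\omega)=\frac{Z(1/t)\,\rhat(\omega/t)}{1+\omega^2}
\]
have integral at most one. In Section~\ref{sec:msd} we observe that $\rho_t$ converges pointwise to a probability density, and therefore in $L^1$. The theorem follows because the MSD equals $t/Z(1/t)$ times the integral of a fixed bounded function against $\rho_t$.

The ingredients are classical. Writing $\rhat$ as the real part of $1/Z$ and integrating over a contour is Kubo's idea \cite{kubo}, and the key inequality is an elementary part of Herglotz's theory of positive harmonic functions \cite[Chapter I]{garnett}. The passage from pointwise to $L^1$ convergence is Scheff\'e's \cite{scheffe}. The Abelian limit in Section~\ref{sec:abelian} is known \cite{soni,mn}; we derive it from a level-set formula familiar from Bernstein functions \cite{ssv}. The identification of $\rhat$ is the computation of \cite[Section 4]{mn}, done once for all parameters. Our contribution is to use the inequality in place of a dominating function. No result from these sources is assumed: we use only the residue theorem, basic Fourier analysis and integration theory, and standard Gamma integrals.

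\section{Mathematical Preliminaries}\label{sec:prelim}

We write $\widehat f(\omega)=\int_\rbb e^{-it\omega}f(t)\d t$, $\widetilde f(t)=f(-t)$ and $K^+=K1_{[0,\infty)}$. The Fourier transform of a tempered distribution $g$ is $\F{g}$. Complex powers are principal, and $C$ is a constant that depends only on $K$ and may change from line to line.

The setting is that of \cite[Section 2.4]{mn}. A \emph{spectral density} is a function $p\ge0$ such that $(1+\omega^2)^{-k}p(\omega)$ is integrable for some $k$. Given an orthogonal random measure $\xi$ with variance $p(\omega)\d\omega$, the associated stationary operator is $\la V,g\ra=\int\overline{\F{g}}\d\xi$. Its domain $\Dom(V)$ consists of the tempered distributions $g$ for which $\F{g}$ is a function in $L^2(p\d\omega)$. We use this construction only through the isometry
\begin{equation}\label{eq:isometry}
\E{\la V,g_1\ra\overline{\la V,g_2\ra}}=\int_\rbb\overline{\F{g_1}}\,\F{g_2}\,p\d\omega .
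\end{equation}
The position is $X(t)=\la V,1_{[0,t]}\ra$, whenever $1_{[0,t]}\in\Dom(V)$.

Testing \eqref{eq:gle} against a real Schwartz function $\f$ formally gives $\la V,L\f\ra=\la\sqrt{2\lambda}\,\dot W+\sqrt\beta\,F,\f\ra$, where
\[
L\f(t)=-m\f'(t)+\lambda\f(t)+\beta\int_0^\infty K(u)\f(t+u)\d u .
\]
For a weak solution, the two sides are required to have the same covariance.

\begin{definition}[{\cite[Definition 4.1]{mn}}]\label{def:weak}
The operator $V$ is a \emph{weak solution} of \eqref{eq:gle} if, for all real Schwartz functions $\f$ and $\psi$, both $K^+*\f$ and $L\f$ lie in $\Dom(V)$ and
\begin{equation}\label{eq:weak}
\E{\la V,L\f\ra\overline{\la V,L\psi\ra}}=2\lambda\int_\rbb\f\psi\d t+\beta\int_\rbb K\,(\f*\widetilde\psi)\d t .
\end{equation}
\end{definition}

There is no cross term in \eqref{eq:weak} because $F$ and $\dot W$ are uncorrelated. The same convention underlies the main theorem of \cite{mn}; see Theorems 4.5 and 4.8 there.

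Finally, we record two standard integrals. For $0<\eta<2$,
\begin{equation}\label{eq:integrals}
\int_\rbb\frac{|\omega|^{1-\eta}}{1+\omega^2}\d\omega=\frac{\pi}{\sin(\pi\eta/2)}=\Gamma(1+\eta)\int_\rbb\frac{1-\cos\omega}{|\omega|^{1+\eta}}\d\omega .
\end{equation}
The first is Euler's Beta integral. The second serves only to evaluate the constant in Theorem~\ref{thm:main}.

\section{An Abelian Theorem for the Fourier--Laplace Transform}\label{sec:abelian}

Assumption~\ref{a:K} is in force from now on. Let $\hbb=\{z\ne0:\Re z\ge0\}$, and put
\[
\Kc_B(z)=\int_0^Be^{-zu}K(u)\d u,\qquad \Kc(z)=\lim_{B\to\infty}\Kc_B(z).
\]
For $\Re z>0$ the Laplace integral converges absolutely, so $\Kc$ is holomorphic there. To reach the imaginary axis, we integrate over the level sets of $K$.

\begin{lemma}\label{lem:abelian}
The limit $\Kc$ exists and is continuous on $\hbb$. For all $z\in\hbb$ and $B>0$,
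\begin{equation}\label{eq:abelian}
|\Kc_B(z)|\le C\big(1+|z|^{\eta-1}\big)\qquad\text{and}\qquad\lim_{t\to\infty}t^{\eta-1}\Kc(z/t)=\kappa z^{\eta-1}.
\end{equation}
\end{lemma}

\begin{proof}
Under (II), everything follows from $|e^{-zu}|\le1$ and dominated convergence. Assume (III), and choose $A>0$ so that $K$ is nonincreasing on $[A,\infty)$. Replacing $K(u)$ by $K(\max\{u,A\})$ changes $K$ by an integrable function, which affects none of the assertions since $\alpha<1$. We may therefore suppose that $K$ is bounded and nonincreasing on $(0,\infty)$. (The sign of $\Kcos$ is not used in this proof.)

For $y>0$, the set $\{u>0:K(u)>y\}$ is now an interval, possibly empty, with endpoints $0$ and $\ell(y)$. Since $K(u)\le Cu^{-\alpha}$ and $u^\alpha K(u)\to c$, we have
\[
\ell(y)\le Cy^{-1/\alpha}\qquad\text{and}\qquad y^{1/\alpha}\ell(y)\to c^{1/\alpha}\quad\text{as }y\downarrow0 .
\]
Inserting $K(u)=\int_0^\infty1_{\{K(u)>y\}}\d y$ and applying Fubini's theorem gives
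\begin{equation}\label{eq:layers}
\Kc_B(z)=\frac1z\int_0^\infty\big(1-e^{-z\min\{B,\ell(y)\}}\big)\d y .
\end{equation}
Because $|1-e^{-w}|\le\min\{2,|w|\}$ for $\Re w\ge0$, the integrand is dominated by
\[
g(y)=\min\big\{2,\,C|z|y^{-1/\alpha}\big\},\qquad\text{with}\quad\int_0^\infty g(y)\d y=C|z|^\alpha<\infty .
\]
This proves the bound in \eqref{eq:abelian} and, by dominated convergence, the existence and continuity of $\Kc$. Now let $B\to\infty$ in \eqref{eq:layers}, replace $z$ by $z/t$, and substitute $yt^{-\alpha}$ for $y$. The same $g$ dominates, so as $t\to\infty$,
\[
t^{\alpha-1}\Kc(z/t)=\frac1z\int_0^\infty\big(1-e^{-z\ell(yt^{-\alpha})/t}\big)\d y\;\longrightarrow\;\frac1z\int_0^\infty\big(1-e^{-z(c/y)^{1/\alpha}}\big)\d y .
\]
The limit is formula \eqref{eq:layers} for the kernel $cu^{-\alpha}$ with $B=\infty$. For $\Re z>0$ it therefore equals $\int_0^\infty e^{-zu}cu^{-\alpha}\d u=\kappa z^{\alpha-1}$, and by continuity it equals $\kappa z^{\alpha-1}$ on all of $\hbb$.
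\end{proof}

For real $\omega\ne0$, the numbers $\Kc(\pm i\omega)$ are complex conjugates with real part $\Kcos(\omega)$.

\begin{corollary}\label{cor:parseval}
If $h$ is continuous and $h,\widehat h\in L^1(\rbb)$, then
\begin{equation}\label{eq:parseval}
\int_0^\infty K(u)h(u)\d u=\frac1{2\pi}\int_\rbb\Kc(-i\omega)\,\widehat h(\omega)\d\omega .
\end{equation}
Moreover, $\Re\Kc>0$ on $\hbb$.
\end{corollary}

\begin{proof}
Fourier inversion and Fubini's theorem give \eqref{eq:parseval} with $\int_0^B$ on the left and $\Kc_B$ on the right. Both $h$ and $\widehat h$ are bounded and integrable, so (I) and the bound in \eqref{eq:abelian} allow us to let $B\to\infty$ by dominated convergence.

On the imaginary axis, $\Re\Kc>0$ is part of (I). For $z=s+i\theta$ with $s>0$, take $h(u)=e^{-s|u|}\cos(\theta u)$. Then $\widehat h(\omega)=\sum_\pm s/\big(s^2+(\omega\pm\theta)^2\big)$ is positive, and the real part of \eqref{eq:parseval} reads $\Re\Kc(z)=\frac1{2\pi}\int_\rbb\Kcos\,\widehat h\d\omega>0$.
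\end{proof}

\section{Weak solutions and their spectral density}\label{sec:weak}

For $z\in\hbb$, set $Z(z)=mz+\lambda+\beta\Kc(z)$. By Corollary~\ref{cor:parseval}, $\Re Z>0$ on $\hbb$ for all $m,\lambda\ge0$. We may thus define, for $\omega\ne0$ and $t>0$, the positive functions
\begin{equation}\label{eq:rho}
\rhat(\omega)=\frac1\pi\Re\frac1{Z(i\omega)}=\frac{\Re Z(i\omega)}{\pi|Z(i\omega)|^2},\qquad \rho_t(\omega)=\frac{Z(1/t)\,\rhat(\omega/t)}{1+\omega^2}.
\end{equation}
The next lemma is the only estimate on $\rhat$ that we need.

\begin{lemma}\label{lem:mass}
For every $t>0$, $\int_\rbb\rho_t(\omega)\d\omega\le1$.
\end{lemma}

\begin{proof}
For $\eps>0$, let $Y_\eps(z)=1/\big(\eps+Z(\eps+z/t)\big)$. In the half-plane $\Re z>-\eps t$, this function is holomorphic, has positive real part, and is bounded by $1/\eps$. Integrate $Y_\eps(z)/(1-z^2)$ around the half-disc $\{|z|\le R,\ \Re z\ge0\}$ and let $R\to\infty$. The arc contributes $O(1/R)$ and the only pole is $z=1$, so
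\[
\frac1\pi\int_\rbb\frac{Y_\eps(i\omega)}{1+\omega^2}\d\omega=Y_\eps(1).
\]
Take real parts and let $\eps\downarrow0$. Since $Z$ is continuous on $\hbb$, Fatou's lemma gives
\[
\int_\rbb\frac{\rhat(\omega/t)}{1+\omega^2}\d\omega\le\frac1{Z(1/t)}.\qedhere
\]
\end{proof}

Taking $t=1$ shows that $\rhat$ is a spectral density. We check that it is the one selected by the GLE.

\begin{proposition}\label{prop:weak}
An operator $V$ with spectral density $p$ is a weak solution of \eqref{eq:gle} if and only if $p=\rhat$ almost everywhere.
\end{proposition}

\begin{proof}
Let $\f,\psi$ be real Schwartz functions. Formula \eqref{eq:parseval}, with $h(u)=\f(t+u)$ and with $h(u)=\f(t-u)$, exhibits $L\f$ and $K^+*\f$ as inverse Fourier transforms of integrable functions:
\begin{equation}\label{eq:symbols}
\F{L\f}(\omega)=\overline{Z(i\omega)}\,\widehat\f(\omega),\qquad\F{K^+*\f}(\omega)=\Kc(i\omega)\,\widehat\f(\omega).
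\end{equation}
Next apply \eqref{eq:parseval} to $\f*\widetilde\psi$ and to its reflection, and add. Together with Plancherel's formula for $\int\f\psi$, this shows that the right side of \eqref{eq:weak} equals $\frac1\pi\int(\lambda+\beta\Kcos)\,\overline{\widehat\f}\,\widehat\psi\d\omega$. By \eqref{eq:isometry}, equation \eqref{eq:weak} therefore reads
\begin{equation}\label{eq:weak-fourier}
\int_\rbb|Z(i\omega)|^2p(\omega)\;\overline{\widehat\f}\,\widehat\psi\d\omega=\frac1\pi\int_\rbb\Re Z(i\omega)\;\overline{\widehat\f}\,\widehat\psi\d\omega .
\end{equation}

($\Rightarrow$) By sesquilinearity, \eqref{eq:weak-fourier} extends to complex $\f$ and $\psi$. Let $\widehat\f$ be a Gaussian and let $\widehat\psi$ range over $C_c^\infty(\rbb)$. We obtain $|Z(i\omega)|^2p(\omega)=\pi^{-1}\Re Z(i\omega)$ almost everywhere, that is, $p=\rhat$.

($\Leftarrow$) If $p=\rhat$, then \eqref{eq:weak-fourier} holds by \eqref{eq:rho}. Its right side is finite by \eqref{eq:abelian}, so the choice $\psi=\f$ gives $L\f\in\Dom(V)$. Since $\beta|\Kc(i\omega)|\le|Z(i\omega)|+m|\omega|+\lambda$ and Schwartz functions belong to $L^2(\rhat\d\omega)$, \eqref{eq:symbols} also gives $K^+*\f\in\Dom(V)$.
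\end{proof}

\begin{remark}
Equality can fail in Lemma~\ref{lem:mass}. For $m=\lambda=0$, $\beta=1$ and $K(u)=e^{-|u|}$, we have $1/Z(z)=1+z$ and $\int\rho_t=t/(1+t)$. The argument below does not require knowing the deficit, which is why $m=\lambda=0$ needs no separate treatment.
\end{remark}

\section{Asymptotic analysis of the Mean-Squared Displacement}\label{sec:msd}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:weak}, weak solutions exist and all of them have spectral density $\rhat$. Put $f(\omega)=2(1-\cos\omega)(1+\omega^{-2})$, and note that $0\le f\le5$. By \eqref{eq:isometry} and a change of variable,
\begin{equation}\label{eq:msd}
\E{X^2(t)}=\int_\rbb\frac{2(1-\cos t\omega)}{\omega^2}\,\rhat(\omega)\d\omega=\frac{t}{Z(1/t)}\int_\rbb f\rho_t\d\omega .
\end{equation}
These integrals are finite by Lemma~\ref{lem:mass}, so $1_{[0,t]}\in\Dom(V)$ and $X(t)$ is defined.

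Lemma~\ref{lem:abelian} and \eqref{eq:constants} give $t^{\eta-1}Z(z/t)\to\gamma z^{\eta-1}$ as $t\to\infty$, for every $z\in\hbb$. Using this at $z=1$ and at $z=i\omega$, we find that for $\omega\ne0$,
\[
\rho_t(\omega)=\frac{1}{\pi(1+\omega^2)}\Re\frac{Z(1/t)}{Z(i\omega/t)}\;\longrightarrow\;\frac{\Re\big[(i\omega)^{1-\eta}\big]}{\pi(1+\omega^2)}=\frac{\sin(\pi\eta/2)}{\pi}\,\frac{|\omega|^{1-\eta}}{1+\omega^2}=:\rho(\omega).
\]
We have $\int\rho=1$ by \eqref{eq:integrals} and $\int\rho_t\le1$ by Lemma~\ref{lem:mass}. Hence
\[
\int_\rbb|\rho_t-\rho|=2\int_\rbb(\rho-\rho_t)_++\int_\rbb\rho_t-\int_\rbb\rho\;\le\;2\int_\rbb(\rho-\rho_t)_+\;\longrightarrow\;0,
\]
by dominated convergence, since $0\le(\rho-\rho_t)_+\le\rho$. As $f$ is bounded, \eqref{eq:msd} and \eqref{eq:integrals} now yield
\[
\frac{\E{X^2(t)}}{t^\eta}=\frac{1}{t^{\eta-1}Z(1/t)}\int_\rbb f\rho_t\d\omega\;\longrightarrow\;\frac1\gamma\int_\rbb f\rho\d\omega=\frac{2}{\gamma\,\Gamma(1+\eta)} .\qedhere
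\]
\end{proof}

\end{document}
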